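\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,bm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\eref}[1]{(\ref{#1})}
\renewcommand{\b}[1]{\bar{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bt}{\bm{t}}
\newcommand{\bs}{\bm{s}}

\begin{document}

\title{Refined Cauchy identities, Koornwinder polynomials and U-turn alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We expand the partition function of U-turn alternating sign matrices, and a one-parameter deformation of it, in Koornwinder polynomials with arbitrary parameters. The resulting refined Cauchy identity contains both the symplectic and the $BC_n$ Hall--Littlewood identities of Betea and Wheeler. At $q=0$ it settles a conjecture of Betea, Wheeler and Zinn-Justin, which turns out to be {\bf 1.} True when at most two of the four boundary parameters are non-zero, and {\bf 2.} False otherwise, but true after an explicit deformation of the Hall--Littlewood polynomials. We also prove a companion identity, and classify the parameters for which the expansion can be written with Macdonald polynomials.
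\end{abstract}

\maketitle

\section{Introduction}

Several partition functions of the six-vertex model have simple expansions in symmetric polynomials. The expansions look like Cauchy or Littlewood identities with one extra factor in the summand. Betea and Wheeler \cite{bw} studied three of them, associated with alternating sign matrices (ASMs), off-diagonally symmetric ASMs and U-turn ASMs (UASMs), in the terminology of \cite{kup}. The first two are now known at the level of Macdonald polynomials: the first by work of Kirillov--Noumi and Warnaar \cite{kn,war}, and the second by Rains' proof \cite{rai2} of a conjecture from \cite{bwz}. Identities of these two types have also been found for spin Hall--Littlewood functions \cite{pet,gav,fg,gk}. The purpose of this work is to bring the third identity, the one for UASMs, to the level of Macdonald--Koornwinder theory.

We begin with what is known. Writing $(1-xy^{\pm})$ for $(1-xy)(1-x/y)$, the partition function of UASMs is Tsuchiya's determinant \cite{tsu}:
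\begin{align}
\label{tsu}
Z_{\rm UASM}
=
\frac{\prod_{i,j=1}^{n}(1-tx_iy_j^{\pm})}
{\prod_{i<j}(x_i-x_j)(y_i-y_j)(1-tx_ix_j)(1-\frac{1}{y_iy_j})}
\det\left[\frac{1-t}{(1-x_iy_j^{\pm})(1-tx_iy_j^{\pm})}\right]_{1\leq i,j\leq n}.
\end{align}
Theorem 3 of \cite{bw} expands this determinant in Schur polynomials and symplectic characters. Conjecture 1 of \cite{bw}, proved by Wheeler and Zinn-Justin \cite{wz}, expands it in Hall--Littlewood polynomials of types $A$ and $BC$:
\begin{align}
\label{wz-id}
\sum_{\lambda}\prod_{i=0}^{\infty}\prod_{j=1}^{m_i(\lambda)}(1-t^j)\,
P_{\lambda}(x;t)K_{\lambda}(y;t)=Z_{\rm UASM}.
\end{align}
Betea, Wheeler and Zinn-Justin added a parameter $u$ to the symplectic identity \cite[Theorem 9]{bwz}. They conjectured a corresponding deformation of \eref{wz-id}, in terms of Rains' lifted Koornwinder polynomials $\tilde K_{\lambda}$ with $q=0$, $T=ut^{n-1}$ and four boundary parameters $t_0,\dots,t_3$ \cite[Conjecture 2]{bwz}. We will always refer to their conjecture in the following form:
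\begin{multline}
\label{conj}
\sum_{\lambda}\prod_{i=1}^{m_0(\lambda)}(1-ut^{i-1})\,b_{\lambda}(t)P_{\lambda}(x;t)\tilde K_{\lambda}(y^{\pm})
\overset{?}{=}
\prod_{i=1}^{n}\frac{(1-t_0x_i)(1-t_1x_i)(1-t_2x_i)(1-t_3x_i)}{1-tx_i^2}
\\
\times
\frac{\prod_{i,j=1}^{n}(1-tx_iy_j^{\pm})}
{\prod_{i<j}(x_i-x_j)(y_i-y_j)(1-tx_ix_j)(1-\frac{1}{y_iy_j})}
\det\left[\frac{1}{(1-x_iy_j^{\pm})}-\frac{u}{(1-tx_iy_j^{\pm})}\right]_{1\leq i,j\leq n}.
\end{multline}
It was left open in \cite{wz}. We know of no later work on it, nor of a version with general $q$.

Our first result is such a version. For arbitrary $q,t,u,t_0,\dots,t_3$ we prove that
\begin{multline}
\label{intro-main}
\sum_{\lambda}\prod_{i=1}^{n}(1-uq^{\lambda_i}t^{n-i})\,b_{\lambda}(q,t)\Phi_{\lambda}(x)\tilde K_{\lambda}(y^{\pm})
\\
=
\prod_{i,j=1}^{n}\frac{(tx_iy_j^{\pm};q)_{\infty}}{(qx_iy_j^{\pm};q)_{\infty}}\,
\frac{\det\left[\dfrac{1}{(1-x_iy_j^{\pm})}-\dfrac{u}{(1-tx_iy_j^{\pm})}\right]_{1\leq i,j\leq n}}
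{\prod_{i\leq j}(1-tx_ix_j)\prod_{i<j}(x_i-x_j)(y_i-y_j)(1-\frac{1}{y_iy_j})},
\end{multline}
where $\Phi_{\lambda}$ is a virtual Koornwinder polynomial \cite{rai} with explicit parameters. It is a power series whose lowest term is the Macdonald polynomial $P_{\lambda}(x;q,t)$. This is contained in Theorem \ref{thm1}, along with a companion identity for a second determinant.

Next we compute $\Phi_{\lambda}$ in closed form at $q=0$. Theorem \ref{thm2} says that \eref{conj} holds for all $t_0,\dots,t_3$ once $P_{\lambda}$ is replaced by an explicit polynomial $\phi_{\lambda}$. It follows that \eref{conj} itself is true precisely when at most two of the $t_r$ are non-zero (Corollary \ref{cor1}). The companion identity becomes Theorem \ref{thm3}, which includes a determinant formula for the unrefined sum $\sum_{\lambda}b_{\lambda}P_{\lambda}K_{\lambda}$. The lack of a Cauchy identity of this kind was pointed out in the discussion of \cite{bw}.

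Finally, one may ask whether $\Phi_{\lambda}$ could be traded for $P_{\lambda}(x;q,t)$ by changing the coefficients and the prefactor. Theorem \ref{thm4} answers this at $u=t$, for real parameters in the range of orthogonality. For $n\geq2$ it can be done at $q=0$ with two boundary parameters, at $q=t$ for four particular parameter sets, and in no other case.

The plan of the paper is the following. Section \ref{sec:q} treats general $q$. There we use the idea of Kirillov, Noumi and Warnaar of acting on a Cauchy identity with a difference operator; both the operators and the unrefined Cauchy identity are due to Rains \cite{rai}. Section \ref{sec:hl} treats $q=0$, starting from a formula of Venkateswaran \cite{ven}. Section \ref{sec:mac} contains the classification.

Throughout, $\b{x}=1/x$, $\eta(x)=x+\b{x}$, and a sign $\pm$ inside a factor indicates the product over both choices. Sums over $\lambda$ run over partitions of length $\ell(\lambda)\leq n$, and are formal power series in $x=(x_1,\dots,x_n)$. The multiplicity of $i$ in $\lambda$ is $m_i(\lambda)$, with $m_0(\lambda)=n-\ell(\lambda)$. We take $P_{\lambda}$ and $b_{\lambda}$ from Chapter VI of \cite{mac} and usually suppress $q,t$. We write $\bt=(t_0,t_1,t_2,t_3)$, denote its elementary symmetric functions by $e_1,\dots,e_4$, and set
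\[
\gamma(x)=(1-t_0x)(1-t_1x)(1-t_2x)(1-t_3x).
\]
Parameters are indeterminates unless we say otherwise. The group of signed permutations, $W_n$, acts by permuting and inverting variables.

\section{Refined Cauchy identities and Koornwinder polynomials}
\label{sec:q}

\subsection{Cauchy determinant}

Define
\[
\Delta(x)=\prod_{i<j}(x_i-x_j),\qquad
\Gamma(x)=\prod_{i<j}(x_i-x_j)(1-x_ix_j),\qquad
V(y)=\prod_{i<j}\big(\eta(y_i)-\eta(y_j)\big),
\]
and note that $\eta(y_i)-\eta(y_j)=(y_i-y_j)(1-\b{y}_i\b{y}_j)$. Since $(1-xy^{\pm})=x(\eta(x)-\eta(y))$, Cauchy's formula gives
\begin{align}
\label{cauchy-det}
\det\left[\frac{1}{(1-x_iy_j^{\pm})}\right]_{1\leq i,j\leq n}
=\frac{\Gamma(x)V(y)}{\prod_{i,j=1}^{n}(1-x_iy_j^{\pm})}.
\end{align}

\subsection{U-turn determinants for an arbitrary alphabet}

Let $\Lambda$ be the ring of symmetric functions in an alphabet $Y$. For $S\subseteq[n]$, let $c^Sx$ be the result of multiplying each $x_i$ with $i\in S$ by $c$. We recall the Cauchy identity and the difference equation for Macdonald polynomials \cite[Chapter VI]{mac}:
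\begin{align}
\label{mac-cauchy}
\Pi(x;Y):=\prod_{i=1}^{n}\prod_{y\in Y}\frac{(tx_iy;q)_{\infty}}{(x_iy;q)_{\infty}}
&=\sum_{\lambda}b_{\lambda}P_{\lambda}(x)P_{\lambda}(Y),
\\
\label{mac-op}
\sum_{S\subseteq[n]}(-u)^{|S|}\frac{\Delta(t^Sx)}{\Delta(x)}P_{\lambda}(q^Sx)
&=\prod_{i=1}^{n}(1-uq^{\lambda_i}t^{n-i})P_{\lambda}(x).
\end{align}
The coefficients in all of our identities have the form
\[
w_{\lambda}(u)=b_{\lambda}\prod_{i=1}^{n}(1-uq^{\lambda_i}t^{n-i}).
\]
For polynomials $\alpha,\beta$ in one variable, put
\begin{align}
\label{Zdef}
Z^{\alpha,\beta}_n(x;Y;u)
=
\frac{\sum_{S\subseteq[n]}(-u)^{|S|}\,\Gamma(t^Sx)\prod_{i\notin S}\alpha(x_i)\prod_{i\in S}\beta(x_i)\,\Pi(q^Sx;Y)}
{\Delta(x)\prod_{i\leq j}(1-tx_ix_j)}.
\end{align}
The numerator is antisymmetric in $x$, so this is a symmetric power series with coefficients in $\Lambda$. Two cases will be used:
\begin{align*}
Z_n&:\quad \alpha=\beta=1,
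&
Z'_n&:\quad \alpha(x)=(1-t_0x)(1-t_1x),\quad \beta(x)=(t_0-tx)(t_1-tx)/t.
\end{align*}

\begin{lem}
\label{lem-Z}
Suppose that $\alpha(0)=1$.
\begin{enumerate}[{\bf 1.}]
\item For $Y=y^{\pm}:=(y_1,\b{y}_1,\dots,y_n,\b{y}_n)$ we have
\begin{align}
\label{Zdet}
Z^{\alpha,\beta}_n(x;y^{\pm};u)
=
\prod_{i,j=1}^{n}\frac{(tx_iy_j^{\pm};q)_{\infty}}{(qx_iy_j^{\pm};q)_{\infty}}\,
\frac{\det\left[\dfrac{\alpha(x_i)}{(1-x_iy_j^{\pm})}-\dfrac{u\beta(x_i)}{(1-tx_iy_j^{\pm})}\right]_{1\leq i,j\leq n}}
{\Delta(x)V(y)\prod_{i\leq j}(1-tx_ix_j)}.
\end{align}
\item $Z^{\alpha,\beta}_n(x_1,\dots,x_{n-1},0;Y;u)=(1-u\beta(0))\,Z^{\alpha,\beta}_{n-1}(x_1,\dots,x_{n-1};Y;tu)$.
\item In every term of $Z^{\alpha,\beta}_n$ the degree in $Y$ is at most the degree in $x$. The terms where the two are equal sum to $\sum_{\lambda}w_{\lambda}(u\beta(0))P_{\lambda}(x)P_{\lambda}(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
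The kernel $\Pi(q^Sx;y^{\pm})$ is the double product in \eref{Zdet} divided by $\prod_{i,j}(1-(t^Sx)_iy_j^{\pm})$. So {\bf 1} follows from \eref{cauchy-det} and linearity in the rows. At $x_n=0$, the factors of $\Gamma(t^Sx)/\Delta(x)$ involving $x_n$ reduce to $t^{|S\setminus\{n\}|}$, which gives {\bf 2}. For {\bf 3}, the two degrees agree in every term of $\Pi$. The required terms are therefore obtained by keeping the part of degree zero of the coefficient of $\Pi(q^Sx;Y)$ in \eref{Zdef}, and \eref{mac-cauchy}, \eref{mac-op} apply.
\end{proof}

In particular, $Z_n(x;y^{\pm};u)$ is the right hand side of \eref{intro-main}. At $q=0$, $u=t$ it equals $Z_{\rm UASM}$, because
\[
\frac{1}{(1-xy^{\pm})}-\frac{t}{(1-txy^{\pm})}=\frac{(1-t)(1-tx^2)}{(1-xy^{\pm})(1-txy^{\pm})}.
\]

\subsection{Koornwinder polynomials and their lifts}
\label{ssec:koorn}

The Koornwinder polynomials $K_{\lambda}(y;\bt)$ \cite{koo} form the basis of $W_n$-invariant Laurent polynomials which is monic, triangular in dominance order, and orthogonal on the unit torus for the weight
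\begin{align}
\label{weight}
\prod_{i=1}^{n}\frac{(y_i^{\pm2};q)_{\infty}}{\prod_{r=0}^{3}(t_ry_i^{\pm};q)_{\infty}}
\prod_{i<j}\frac{(y_i^{\pm}y_j^{\pm};q)_{\infty}}{(ty_i^{\pm}y_j^{\pm};q)_{\infty}}.
\end{align}
Their coefficients are rational in $q,t,\bt$ and symmetric in $\bt$. By Gram--Schmidt, they are continuous on the region where all six parameters lie in $(-1,1)$. The homogeneous component of $K_{\lambda}$ of highest degree is $P_{\lambda}(y)$. Hence Lemma \ref{lem-Z} implies that
\begin{align}
\label{lowest}
[K_{\lambda}(y;\bt)]\,Z_n^{\alpha,\beta}(x;y^{\pm};u)=w_{\lambda}(u\beta(0))P_{\lambda}(x)+\text{terms of higher degree},
\end{align}
where $[K_{\lambda}]$ extracts the coefficient of $K_{\lambda}$. In the same way, $[K_{\lambda}]\,\Pi(x;y^{\pm})$ begins with $b_{\lambda}P_{\lambda}(x)$.

The lifted Koornwinder polynomial $\tilde K_{\lambda}(Y;T;\bt)$ \cite[Section 7]{rai} is an element of $\Lambda$ with coefficients rational in $q,t,T,\bt$. It equals $P_{\lambda}(Y)$ plus terms of lower degree, and satisfies
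\begin{align}
\label{lift}
\tilde K_{\lambda}(y_1,\b{y}_1,\dots,y_N,\b{y}_N;t^N;\bt)=K_{\lambda}(y_1,\dots,y_N;\bt),\qquad N\geq\ell(\lambda).
\end{align}
As in \cite{rai}, identities for $\tilde K_{\lambda}$ can be proved by means of the following observation.

\begin{lem}
\label{lem-lift}
Let $G\in\Lambda$ have coefficients rational in $T$. If $G$ vanishes at $Y=(y_1,\b{y}_1,\dots,y_N,\b{y}_N)$, $T=t^N$ for all large $N$, then $G=0$.
\end{lem}

\begin{proof}
The first $N$ power sums of this alphabet are algebraically independent. So each coefficient of $G$ in the power sum basis vanishes for infinitely many $T$.
\end{proof}

\subsection{Rains' difference operators}

For a Laurent polynomial $g$ in one variable, let
\[
C_g(z;t)=\prod_{i=1}^{n}\frac{g(z_i)}{1-z_i^2}\prod_{i<j}\frac{1-tz_iz_j}{1-z_iz_j},
\qquad
D[g]f(z)=\sum_{\sigma\in\{\pm1\}^n}C_g(z^{\sigma};t)\,f(q^{\sigma_1/2}z_1,\dots,q^{\sigma_n/2}z_n),
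\]
where $z^{\sigma}=(z_1^{\sigma_1},\dots,z_n^{\sigma_n})$. We write $D(a,b)=D[(1-az)(1-bz)]$ and $D_-=D[z]$, and put
\[
E_{\lambda}(v)=q^{-|\lambda|/2}\prod_{i=1}^{n}(1-vq^{\lambda_i}t^{n-i}).
\]
We need three formulae from Sections 3 and 5 of \cite{rai}. Two of them concern Okounkov's interpolation polynomials $P^*_{\lambda}(z;a)$ \cite{oko}, normalized as in \cite{rai}, which are another monic triangular basis of the $W_n$-invariant Laurent polynomials:
\begin{align}
\label{interp}
D(a,b)P^*_{\lambda}(z;q^{1/2}a)=E_{\lambda}(ab)P^*_{\lambda}(z;a),
\qquad
D_-P^*_{\lambda}(z;a)=E_{\lambda}(1)P^*_{\lambda-1^n}(z;q^{1/2}a).
\end{align}
The last expression is zero when $\lambda_n=0$. The third formula, with $\bs=(s_0,s_1,s_2,s_3)$, is
\begin{align}
\label{shift}
D(s_0,s_1)K_{\lambda}(z;q^{1/2}s_0,q^{1/2}s_1,q^{-1/2}s_2,q^{-1/2}s_3)=E_{\lambda}(s_0s_1)K_{\lambda}(z;\bs).
\end{align}
Applying \eref{shift} twice, we see that $K_{\lambda}(z;\bs)$ is an eigenfunction of
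\[
L(\bs)=D(s_0,s_1)D(q^{-1/2}s_2,q^{-1/2}s_3).
\]
The eigenvalues $E_{\lambda}(s_0s_1)E_{\lambda}(s_2s_3/q)$ are distinct. From this we deduce the multivariate form of the Askey--Wilson lowering relation.

\begin{lem}
\label{lem-lower}
If $\lambda_n\geq1$, then $D_-K_{\lambda}(z;\bs)=E_{\lambda}(1)K_{\lambda-1^n}(z;q^{1/2}\bs)$.
\end{lem}

\begin{proof}
We have $E_{\lambda-1^n}(qv)=q^{n/2}E_{\lambda}(v)$. Acting on the basis $P^*_{\mu}(z;q^{1/2}a)$ and using \eref{interp}, we find that $D(q^{1/2}a,q^{1/2}b)D_-=q^{n/2}D_-D(a,b)$. Hence $L(q^{1/2}\bs)D_-=q^nD_-L(\bs)$. Comparing eigenvalues, $D_-K_{\lambda}(z;\bs)$ is a multiple of $K_{\lambda-1^n}(z;q^{1/2}\bs)$. The multiple is $E_{\lambda}(1)$, by \eref{interp} and triangularity.
\end{proof}

\subsection{Virtual Koornwinder polynomials}
\label{ssec:virtual}

We construct the virtual Koornwinder polynomials of \cite{rai} in a way suited to our purposes. Let $D^Q[g]$ be obtained from $D[g]$ by multiplying the term indexed by $\sigma$ by $Q^{-(\sigma_1+\cdots+\sigma_n)/2}$, and define $D^Q(a,b)$, $D^Q_-$ and $L^Q(\bs)$ accordingly. For $Q=q^m$ this is $(z_1\cdots z_n)^mD[g](z_1\cdots z_n)^{-m}$. Set
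\begin{align}
\label{vars}
z=t^{1/2}x,\qquad Q^{-1}=ut^{n-1},\qquad \theta=(-1)^nt^{\binom n2}Q^{n/2},\qquad g^*(z)=z^2g(\b{z}).
\end{align}
With $S=\{i:\sigma_i=1\}$, one checks pair by pair that
\[
\prod_{i<j}\frac{1-tz_i^{\sigma_i}z_j^{\sigma_j}}{1-z_i^{\sigma_i}z_j^{\sigma_j}}
=t^{\binom n2-(n-1)|S|}\frac{\Gamma(t^Sx)}{\Delta(x)\prod_{i<j}(1-tx_ix_j)}.
\]
Therefore
\begin{align}
\label{DQ}
D^Q[g]f(z)=\theta\,
\frac{\sum_{S\subseteq[n]}(-u)^{|S|}\,\Gamma(t^Sx)\prod_{i\notin S}g^*(z_i)\prod_{i\in S}g(z_i)\,f(q^{-1/2}q^Sz)}
{\Delta(x)\prod_{i\leq j}(1-tx_ix_j)}.
\end{align}
This shows that $D^Q(a,b)$ and $D^Q_-$ act on symmetric power series. By \eref{mac-op}, $D^Q(a,b)P_{\lambda}$ equals $\varepsilon_{\lambda}(ab)P_{\lambda}$ plus terms of higher degree, where
\[
\varepsilon_{\lambda}(v)=\theta q^{-|\lambda|/2}\prod_{i=1}^{n}(v-uq^{\lambda_i}t^{n-i}).
\]
So $L^Q(\bs)$ is triangular, with diagonal entries $\varepsilon_{\lambda}(s_0s_1)\varepsilon_{\lambda}(s_2s_3/q)$. These are distinct, since their roots as polynomials in $s_0s_1$ determine $\lambda$. They remain distinct when $Q$ is specialized to any monomial in $q^{\pm1},t^{\pm1}$.

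\begin{defn}[Virtual Koornwinder polynomials]
$\hat K_{\lambda}(z;Q;\bs)$ is the unique symmetric power series which is an eigenfunction of $L^Q(\bs)$ and equals $P_{\lambda}(z)$ plus terms of higher degree.
\end{defn}

The coefficients of $\hat K_{\lambda}$ are rational in $Q$, and regular at the specializations just mentioned. For $m\geq\lambda_1$ let $m^n-\lambda=(m-\lambda_n,\dots,m-\lambda_1)$. Then
\begin{align}
\label{virtual}
\hat K_{\lambda}(z;q^m;\bs)=(z_1\cdots z_n)^mK_{m^n-\lambda}(z;\bs),
\end{align}
because the right hand side is a polynomial eigenfunction with lowest term $(z_1\cdots z_n)^mP_{m^n-\lambda}(\b{z})=P_{\lambda}(z)$. This identifies $\hat K_{\lambda}$ with Rains' function.

A relation which is rational in $Q$, and holds at $Q=q^m$ for all large $m$, holds identically. Thus $\hat K_{\lambda}$ is symmetric in $\bs$. Moreover $\varepsilon_{\lambda}(v)=E_{m^n-\lambda}(v)$ at $Q=q^m$, so Lemma \ref{lem-lower} and \eref{shift} give
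\begin{align}
\label{v-lower}
D_-^Q\hat K_{\lambda}(z;Q;\bs)&=z_1\cdots z_n\,\varepsilon_{\lambda}(1)\hat K_{\lambda}(z;Q/q;q^{1/2}\bs),
\\
\label{v-shift}
D^Q(s_0,s_1)\hat K_{\lambda}(z;Q;q^{1/2}s_0,q^{1/2}s_1,q^{-1/2}s_2,q^{-1/2}s_3)&=\varepsilon_{\lambda}(s_0s_1)\hat K_{\lambda}(z;Q;\bs).
\end{align}

Finally, $\hat K_{\lambda}$ is \emph{stable}: setting $z_n=0$ gives the same function in $n-1$ variables if $\ell(\lambda)<n$, and zero if $\ell(\lambda)=n$. Indeed, by \eref{DQ}, setting $z_n=0$ turns $L^Q(\bs)$ into a non-zero constant times the same operator in $n-1$ variables. So $\hat K_{\lambda}|_{z_n=0}$ is zero or an eigenfunction of the latter. In the second case its lowest term is a multiple of some $P_{\mu}$ with $\ell(\mu)<n$. The $n$-variable eigenvalues of $\mu$ and $\lambda$ then agree, which forces $\mu=\lambda$.

\subsection{Cauchy identity for Koornwinder polynomials}

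Keeping the notation \eref{vars}, let $\Psi(z;Y)=\Pi(q^{1/2}x;Y)$. Comparing \eref{DQ} with \eref{Zdef}, we find
\begin{align}
\label{DPsi}
D^Q_-\Psi=\theta\,z_1\cdots z_n\,Z_n(x;Y;u),
\qquad
D^Q\Big(\frac{t^{1/2}}{t_0},\frac{t^{1/2}}{t_1}\Big)\Psi=\theta\Big(\frac{t}{t_0t_1}\Big)^nZ'_n(x;Y;u).
\end{align}
The second of these functions can also be produced by acting on $y$. This is a kernel identity of the kind studied in \cite{kns}.

\begin{lem}
\label{lem-kernel}
With the operator acting on $y=(y_1,\dots,y_n)$, we have $D(t_0,t_1)\Psi(z;y^{\pm})=Z'_n(x;y^{\pm};t)$.
\end{lem}

\begin{proof}
Let $g(y)=(1-t_0y)(1-t_1y)$. The left hand side is
\begin{align}
\label{ysum}
\prod_{i,j=1}^{n}\frac{(tx_iy_j^{\pm};q)_{\infty}}{(qx_iy_j^{\pm};q)_{\infty}}
\sum_{\sigma\in\{\pm1\}^n}\frac{C_g(y^{\sigma};t)}{\prod_{i,j}(1-tx_iy_j^{\sigma_j})(1-x_iy_j^{-\sigma_j})}.
\end{align}
Apply \eref{cauchy-det} to the variables $t^{1/2}x$ and $t^{1/2}y^{\sigma}$, for which
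\[
\Gamma(t^{1/2}x)V(t^{1/2}y^{\sigma})=\Delta(x)V(y)\prod_{i<j}(1-tx_ix_j)\frac{1-ty_i^{\sigma_i}y_j^{\sigma_j}}{1-y_i^{\sigma_i}y_j^{\sigma_j}}.
\]
By linearity in the columns, the sum in \eref{ysum} becomes a single determinant divided by $\Delta(x)V(y)\prod_{i<j}(1-tx_ix_j)$. Comparing its entries with those of \eref{Zdet}, it remains to show that
\[
\sum_{\sigma=\pm1}\frac{g(y^{\sigma})}{(1-y^{2\sigma})(1-txy^{\sigma})(1-xy^{-\sigma})}
=\frac{1}{1-tx^2}\left(\frac{g(x)}{(1-xy^{\pm})}-\frac{(t_0-tx)(t_1-tx)}{(1-txy^{\pm})}\right).
\]
After multiplication by $(1-xy^{\pm})(1-txy^{\pm})$, both sides equal
\[
(1-t_0t_1)(1+tx^2)-(1-t)(t_0+t_1)x+(t_0t_1-t)x\,\eta(y).\qedhere
\]
\end{proof}

The next identity is due to Rains \cite[Section 7]{rai}. We include a proof, which fixes our normalization.

\begin{lem}[Rains]
\label{lem-cauchy}
With $s_r=(qt)^{1/2}/t_r$, we have
\begin{align}
\label{koorn-cauchy}
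\Psi(z;Y)=\sum_{\lambda}(q/t)^{|\lambda|/2}\,b_{\lambda}\,\hat K_{\lambda}(z;1/T;\bs)\,\tilde K_{\lambda}(Y;T;\bt).
\end{align}
\end{lem}

\begin{proof}
First let $Y=y^{\pm}$ and $T=1/Q=t^n$, so that $u=t$. By Lemma \ref{lem-kernel} and \eref{DPsi}, acting on $\Psi$ with $D(a,b)$ in $y$ is the same, up to a non-zero constant, as acting with $D^Q(t^{1/2}/a,t^{1/2}/b)$ in $z$. Operators in $y$ commute with operators in $z$. Hence $L(\bt)\Psi$, computed in $y$, is a non-zero multiple of $L^Q(s_2,s_3,s_0,s_1)\Psi$, computed in $z$. So the coefficient of $K_{\lambda}(y;\bt)$ in $\Psi$ is an eigenfunction of the latter operator. Its lowest term is $(q/t)^{|\lambda|/2}b_{\lambda}P_{\lambda}(z)$ by Section \ref{ssec:koorn}, and \eref{koorn-cauchy} follows in this case.

Now write this case with $N\geq n$ in place of $n$, and set $z_{n+1}=\cdots=z_N=0$. By stability we obtain \eref{koorn-cauchy} at $Y=(y_1,\b{y}_1,\dots,y_N,\b{y}_N)$, $T=t^N$. Lemma \ref{lem-lift}, applied to the coefficient of each monomial in $z$, finishes the proof.
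\end{proof}

\subsection{Refined Cauchy identities}

We come to the first main result. Let $T=ut^{n-1}$ and define
\begin{align*}
\Phi_{\lambda}(x)&=t^{-|\lambda|/2}\hat K_{\lambda}\Big(t^{1/2}x;\frac{1}{qT};\frac{qt^{1/2}}{t_0},\frac{qt^{1/2}}{t_1},\frac{qt^{1/2}}{t_2},\frac{qt^{1/2}}{t_3}\Big),
\\
\Phi'_{\lambda}(x)&=t^{-|\lambda|/2}\hat K_{\lambda}\Big(t^{1/2}x;\frac{1}{T};\frac{t^{1/2}}{t_0},\frac{t^{1/2}}{t_1},\frac{qt^{1/2}}{t_2},\frac{qt^{1/2}}{t_3}\Big).
\end{align*}
Both series have lowest term $P_{\lambda}(x)$.

\begin{thm}
\label{thm1}
For any alphabet $Y$,
\begin{align}
\label{main1}
\sum_{\lambda}\prod_{i=1}^{n}(1-uq^{\lambda_i}t^{n-i})\,b_{\lambda}\,\Phi_{\lambda}(x)\,\tilde K_{\lambda}(Y;ut^{n-1};\bt)&=Z_n(x;Y;u),
\\
\label{main2}
\sum_{\lambda}\prod_{i=1}^{n}(1-ut_0t_1q^{\lambda_i}t^{n-i-1})\,b_{\lambda}\,\Phi'_{\lambda}(x)\,\tilde K_{\lambda}(Y;ut^{n-1};\bt)&=Z'_n(x;Y;u).
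\end{align}
For $Y=y^{\pm}$ the right hand sides are the determinants \eref{Zdet}. In particular, \eref{intro-main} holds.
\end{thm}

\begin{proof}
Put $Q=1/T$ and act on \eref{koorn-cauchy} with $D^Q_-$. By \eref{DPsi} the left hand side becomes $\theta z_1\cdots z_nZ_n$. On the right we use \eref{v-lower}, together with
\[
(q/t)^{|\lambda|/2}\,b_{\lambda}\,\varepsilon_{\lambda}(v)=\theta\,v^n\,t^{-|\lambda|/2}\,w_{\lambda}(u/v)
\]
at $v=1$. Cancelling $\theta z_1\cdots z_n$ gives \eref{main1}. For \eref{main2} we act instead with $D^Q(t^{1/2}/t_0,t^{1/2}/t_1)$. We use \eref{v-shift}, with $\bs$ the parameters of $\Phi'_{\lambda}$, and the same formula at $v=t/(t_0t_1)$.
\end{proof}

At $u=t$ and $Y=y^{\pm}$, the polynomials $\tilde K_{\lambda}$ in Theorem \ref{thm1} are ordinary Koornwinder polynomials, by \eref{lift}.

To recover the symplectic identities, take $q=t$ and $\bt=(t^{1/2},-t^{1/2},t,-t)$, where $K_{\lambda}$ is the symplectic character. This set of parameters is preserved by $t_r\mapsto qt^{1/2}/t_r$. Weyl's formula and \eref{virtual}, with $m$ large, then give $\Phi_{\lambda}=s_{\lambda}(x)/\prod_{i\leq j}(1-tx_ix_j)$. Thus \eref{main1} reduces to Theorem 9 of \cite{bwz}, and at $u=t$ to Theorem 3 of \cite{bw}.

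\section{Refined Cauchy identities and Hall--Littlewood polynomials}
\label{sec:hl}

In this section $q=0$. Then $P_{\lambda}$ is a Hall--Littlewood polynomial, $b_{\lambda}=\prod_{i\geq1}\prod_{j=1}^{m_i(\lambda)}(1-t^j)$, and $w_{\lambda}(u)=b_{\lambda}\prod_{i=1}^{m_0(\lambda)}(1-ut^{i-1})$. The parameters of $\Phi_{\lambda}$ degenerate in this limit, so we compute the expansion by another method.

\subsection{$BC_n$-symmetric Hall--Littlewood polynomials}

At $q=0$ the weight \eref{weight} is $1/(c(y)c(\b{y}))$, where $c=c_1\cdots c_n$ and
\[
c_i(y)=\frac{\gamma(\b{y}_i)}{1-\b{y}_i^{\,2}}\prod_{j>i}\frac{(1-t\b{y}_iy_j^{\pm})}{(1-\b{y}_iy_j^{\pm})}.
\]
Equivalently,
\begin{align}
\label{c-split}
c(y)=C_{\gamma}(\b{y};t)\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j}.
\end{align}
Let $c_i^{\circ}$ denote $c_i$ at $t_2=t_3=0$, let $\ell=\ell(\lambda)$, and write $\propto$ for equality up to a non-zero constant. Venkateswaran \cite[Section 2]{ven} proved that, for $|t|,|t_r|<1$,
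\[
K_{\lambda}(y;\bt)\propto\sum_{\omega\in W_n}\omega\big(y^{\lambda}c_1\cdots c_{\ell}\,c^{\circ}_{\ell+1}\cdots c^{\circ}_n\big).
\]
The factor $y^{\lambda}c_1\cdots c_{\ell}$ is invariant under the subgroup $W_{n-\ell}$ acting on the last $n-\ell$ variables. The sum of the other factor over this subgroup is a non-zero constant, by the case of the empty partition. Hence
\begin{align}
\label{ven}
K_{\lambda}(y;\bt)\propto\sum_{\omega\in W_n}\omega\big(y^{\lambda}c_1\cdots c_{\ell}\big).
\end{align}

The lifted polynomials are also regular at $q=0$. To see this, write a non-zero coefficient of $\tilde K_{\lambda}$ in the power sum basis as $q^kA(q,T)/B(q,T)$, where $A,B$ are polynomials not divisible by $q$. For large $N$ we have $A(0,t^N)B(0,t^N)\neq0$, and the value at $T=t^N$ is regular at $q=0$ by \eref{lift}. So $k\geq0$, and \eref{lift} remains true at $q=0$ for large $N$.

\subsection{A polynomial attached to the zero parts}

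We will need a version of \eref{ven} containing the whole product $c$. With four boundary parameters, this requires an extra polynomial factor in the variables for which $\lambda_i=0$.

\begin{defn}[Boundary polynomials]
Let $\kappa=(e_4\tau)^{1/2}$, $z_i=\kappa x_i$ and $g(z)=\b{z}\prod_{r=0}^{3}(1-\kappa z/t_r)$. We define $J_0=1$ and
\begin{align}
\label{Jdef}
J_m(x_1,\dots,x_m;\tau;\bt)=\frac{z_1\cdots z_m}{\prod_{j=0}^{m-1}(1-e_4\tau^2t^{-j})}\sum_{\sigma\in\{\pm1\}^m}C_g(z^{\sigma};t^{-1}).
\end{align}
\end{defn}

Including the prefactor $z_i$, the one-variable factor attached to $x_i$ in \eref{Jdef} is
\begin{align}
\label{Jfactors}
\frac{\prod_{r=0}^{3}(1-\kappa^2x_i/t_r)}{1-\kappa^2x_i^2}\quad\text{if }\sigma_i=1,
\qquad\qquad
\frac{-e_4\tau^2\gamma(x_i)}{1-\kappa^2x_i^2}\quad\text{if }\sigma_i=-1.
\end{align}
The two-variable factors depend only on $\kappa^2$ and are regular at $\kappa=0$, and each $\kappa^2/t_r$ is a monomial. So apart from the denominator shown in \eref{Jdef}, the coefficients of $J_m$ are polynomial in $\tau$ and $\bt$. For example,
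\begin{align}
\label{Jex}
J_1(x;\tau;\bt)=1+\frac{e_1e_4\tau^2-e_3\tau}{1-e_4\tau^2}\,x+e_4\tau x^2,
\qquad
J_m(x;\tau;t_0,t_1,t_2,0)=\prod_{i=1}^{m}(1-t_0t_1t_2\tau x_i).
\end{align}
The second formula holds because only $\sigma=(1,\dots,1)$ contributes when $e_4=0$. In particular, $J_m=1$ whenever two of the $t_r$ vanish.

\begin{lem}
\label{lem-J}
$J_m$ is a symmetric polynomial of degree at most $2$ in each $x_i$, and is symmetric in $\bt$. Writing $x'=(x_1,\dots,x_{m-1})$ and $\bt'=(tt_0,t_1,t_2,t_3)$, we have
\begin{align}
\label{J0}
J_m(x',0;\tau;\bt)&=J_{m-1}(x';\tau;\bt),
\\
\label{Jrec}
J_m(x',1/t_0;\tau;\bt)&=\frac{(1-\tau t_1t_2)(1-\tau t_1t_3)(1-\tau t_2t_3)}{1-e_4\tau^2}\,J_{m-1}(x';\tau/t;\bt'),
\\
\label{Jsum}
\sum_{\sigma\in\{\pm1\}^m}C_{\gamma}(y^{\sigma};t)\,J_m(y^{-\sigma};t^{m-1};\bt)&=N_m(\bt):=\prod_{j=0}^{m-1}\frac{\prod_{0\leq r<s\leq3}(1-t^jt_rt_s)}{1-e_4t^{m-1+j}}.
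\end{align}
\end{lem}

\begin{proof}
The sum in \eref{Jdef} is $W_m$-invariant in $z$. Multiplied by the Weyl denominator $V(z)\prod_i(z_i-\b{z}_i)$, it becomes an antisymmetric Laurent polynomial, so it is itself a Laurent polynomial. Every term is $O(z_i)$ as $z_i\to\infty$, which gives the degree bound. Symmetry in $\bt$ is clear.

At $x_m=0$, the factors involving $x_m$ multiply to $1$ if $\sigma_m=1$, and to $-e_4\tau^2t^{1-m}$ if $\sigma_m=-1$. Their sum cancels the last factor of the denominator, proving \eref{J0}.

At $x_m=1/t_0$ only $\sigma_m=1$ contributes, by \eref{Jfactors}, and the one-variable factor is the numerator in \eref{Jrec}. The two-variable factors involving $z_m=\kappa/t_0$ replace $1-\kappa z/t_0$ by $1-\kappa z/(tt_0)$ in $g$. The change $(\tau,\bt)\mapsto(\tau/t,\bt')$ fixes $\kappa$ and divides $e_4\tau^2$ by $t$. This proves \eref{Jrec}.

We prove \eref{Jsum} by induction, the case $m=0$ being trivial. As above, the left hand side is a $W_m$-invariant Laurent polynomial. Each term is $O(y_m^2)$ as $y_m\to\infty$, so the sum has degree at most $2$ in $\eta(y_m)$. Set $y_m=t_0$. The terms with $\sigma_m=-1$ vanish, as $\gamma(1/t_0)=0$. In the others, the two-variable factors involving $y_m$ replace $t_0$ by $tt_0$ in $\gamma$. By \eref{Jrec} and induction, the sum equals
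\[
\prod_{r=1}^{3}(1-t_0t_r)\,\frac{\prod_{1\leq r<s\leq3}(1-t^{m-1}t_rt_s)}{1-e_4t^{2m-2}}\,N_{m-1}(\bt')=N_m(\bt).
\]
By symmetry in $\bt$, it takes the same value at $y_m=t_1,t_2,t_3$. It is therefore equal to $N_m(\bt)$ identically.
\end{proof}

Recall that $\sum_{\omega\in S_m}\omega\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j}=\prod_{j=1}^{m}\frac{1-t^j}{1-t}$ \cite[Chapter III, Section 1]{mac}. Together with \eref{c-split} and \eref{Jsum}, this shows that the sum of $c_{\ell+1}\cdots c_n\,J_{n-\ell}(y_{\ell+1},\dots,y_n;t^{n-\ell-1};\bt)$ over $W_{n-\ell}$ is a non-zero constant. So \eref{ven} becomes
\begin{align}
\label{K-full}
K_{\lambda}(y;\bt)\propto\sum_{\omega\in W_n}\omega\Big(y^{\lambda}J_{n-\ell}(y_{\ell+1},\dots,y_n;t^{n-\ell-1};\bt)\,c(y)\Big).
\end{align}

\subsection{Deformed Hall--Littlewood polynomials}

We insert the same factor into the usual formula for $P_{\lambda}$.

\begin{defn}[Deformed Hall--Littlewood polynomials]
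With $\ell=\ell(\lambda)$ and $v_{\lambda}(t)=\prod_{i\geq0}\prod_{j=1}^{m_i(\lambda)}\frac{1-t^j}{1-t}$, let
\begin{align}
\label{phi}
\phi_{\lambda}(x;T;\bt)=\frac{1}{v_{\lambda}(t)}\sum_{\omega\in S_n}\omega\Big(x^{\lambda}J_{n-\ell}(x_{\ell+1},\dots,x_n;Tt^{-\ell-1};\bt)\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big).
\end{align}
\end{defn}

This is a symmetric polynomial. Its lowest term is $P_{\lambda}(x)$, since $J_m$ has constant term $1$ by \eref{J0}. It equals $P_{\lambda}(x)$ if $\ell(\lambda)=n$, or if two of the $t_r$ vanish. Summing first over $S_{\ell}\times S_{n-\ell}$ gives
\[
\phi_{\lambda}(x;T;\bt)=\sum_{I\subseteq[n],\ |I|=\ell}P_{\lambda}(x_I)\,J_{n-\ell}(x_{[n]\setminus I};Tt^{-\ell-1};\bt)\prod_{i\in I,\ j\notin I}\frac{x_i-tx_j}{x_i-x_j}.
\]
Here $P_{\lambda}(x_I)$ is divisible by every $x_i$ with $i\in I$. With \eref{J0}, this shows that $\phi_{\lambda}$ is stable in the sense of Section \ref{ssec:virtual}, at fixed $T$.

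\subsection{The UASM partition function as an integral kernel}

The last ingredient is an integral of $Z_{\rm UASM}$. We evaluate it one variable at a time, in the manner of \cite{ven}.

\begin{lem}
\label{lem-int}
Let $0<t<1$, let $x_1,\dots,x_n$ be distinct non-zero points of the open unit disc, and let $h$ be holomorphic near the closed unit polydisc. Then, integrating over the unit torus,
\begin{align}
\label{int}
\oint h(y)\,Z_{\rm UASM}(x;y)\prod_{j=1}^{n}(1-y_j^2)\prod_{j<k}\frac{(1-y_jy_k^{\pm})}{(1-ty_jy_k^{\pm})}\prod_{j=1}^{n}\frac{dy_j}{2\pi{\rm i}\,y_j}
=(1-t)^n\sum_{\omega\in S_n}\omega\Big(h(x)\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big).
\end{align}
\end{lem}

\begin{proof}
Multiplying the determinant in \eref{tsu} by $\prod_i(1-x_iy_1^{\pm})(1-tx_iy_1^{\pm})$ gives a polynomial in $\eta(y_1)$ of degree at most $2n-2$, divisible by $\prod_{j>1}(\eta(y_1)-\eta(y_j))$. So $Z_{\rm UASM}\prod_i(1-x_iy_1^{\pm})$ is a polynomial in $\eta(y_1)$ of degree at most $n-1$, and $Z_{\rm UASM}$ vanishes at $y_1=0$. The only poles of the integrand in $|y_1|<1$ are thus simple poles at $x_1,\dots,x_n$.

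At $y_1=x_1$ only the $(1,1)$ entry of the determinant is singular, and \eref{tsu} gives
\[
\operatorname*{Res}_{y_1=x_1}\frac{1-y_1^2}{y_1}Z_{\rm UASM}(x;y)
=(1-t)\prod_{i>1}\frac{x_1-tx_i}{x_1-x_i}\prod_{k>1}\frac{(1-tx_1y_k^{\pm})}{(1-x_1y_k^{\pm})}\,
Z_{\rm UASM}(x_2,\dots,x_n;y_2,\dots,y_n).
\]
The product over $k$ cancels the two-variable factors with $j=1$ in \eref{int}. What remains is the same integral in $n-1$ variables, for the function $h(x_1,y_2,\dots,y_n)$. The other residues follow from the symmetry of $Z_{\rm UASM}$ in $x$, and induction on $n$ completes the proof.
\end{proof}

\subsection{Refined Cauchy identities at $q=0$}

We can now prove the four-parameter identity.

\begin{thm}
\label{thm2}
At $q=0$, for any alphabet $Y$,
\begin{align}
\label{hl-main}
\sum_{\lambda}\prod_{i=1}^{m_0(\lambda)}(1-ut^{i-1})\,b_{\lambda}\,\phi_{\lambda}(x;ut^{n-1};\bt)\,\tilde K_{\lambda}(Y;ut^{n-1};\bt)
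=\prod_{i=1}^{n}\gamma(x_i)\,Z_n(x;Y;u).
\end{align}
For $Y=y^{\pm}$ the right hand side is that of \eref{conj}.
\end{thm}

\begin{proof}
We start with $u=t$, and with real parameters $0<t<1$, $-1<t_r<1$. For small $x$, orthogonality gives
\[
[K_{\lambda}]\,Z_{\rm UASM}\propto\oint\frac{Z_{\rm UASM}(x;y)K_{\lambda}(y;\bt)}{c(y)c(\b{y})}\prod_{j=1}^{n}\frac{dy_j}{2\pi{\rm i}\,y_j}.
\]
Insert \eref{K-full}. The rest of the integrand is $W_n$-invariant, so all terms contribute equally, and we keep only $\omega=1$. In that term $c(y)$ cancels, leaving the integral \eref{int} with
\[
h(y)=\frac{y^{\lambda}J_{n-\ell}(y_{\ell+1},\dots,y_n;t^{n-\ell-1};\bt)}{\gamma(y_1)\cdots\gamma(y_n)}.
\]
By Lemma \ref{lem-int} and \eref{phi}, $[K_{\lambda}]\,Z_{\rm UASM}$ is a constant multiple of $\phi_{\lambda}(x;t^n;\bt)/\prod_i\gamma(x_i)$. The constant is $w_{\lambda}(t)$, by \eref{lowest}. Therefore
\begin{align}
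\label{square}
\sum_{\lambda}w_{\lambda}(t)\,\phi_{\lambda}(x;t^n;\bt)\,K_{\lambda}(y;\bt)=\prod_{i=1}^{n}\gamma(x_i)\,Z_{\rm UASM}(x;y).
\end{align}
All coefficients are rational in the parameters, so \eref{square} also holds when these are indeterminates.

To introduce $u$ we pass to rectangular domains, as in Section 3 of \cite{bw}. Write \eref{square} with $N\geq n$ in place of $n$, and set $x_{n+1}=\cdots=x_N=0$. We use the stability of $\phi_{\lambda}$ on the left and Lemma \ref{lem-Z} on the right. After cancelling $\prod_{j=1}^{N-n}(1-t^j)$, we obtain \eref{hl-main} at $Y=(y_1,\b{y}_1,\dots,y_N,\b{y}_N)$ and $ut^{n-1}=t^N$. Lemma \ref{lem-lift}, applied to the coefficient of each monomial in $x$, gives the general case.
\end{proof}

Comparing with \eref{main1}, we have shown that $\Phi_{\lambda}=\phi_{\lambda}/\prod_i\gamma(x_i)$ at $q=0$. The case $\bt=0$ of \eref{square} is \eref{wz-id}.

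Theorem \ref{thm2} also justifies specializing parameters in $\tilde K_{\lambda}$. Take $n=\ell(\lambda)$ and extract the coefficient of $P_{\lambda}(x)$ in \eref{hl-main}. This expresses $b_{\lambda}\tilde K_{\lambda}$ through the $\tilde K_{\mu}$ with $|\mu|<|\lambda|$. By induction, the coefficients of $\tilde K_{\lambda}$ at $q=0$ are polynomials in $T,\bt$ over $\mathbb{Q}(t)$, divided by factors $1-e_4T^2t^j$ with $j\in\mathbb{Z}$.

\begin{cor}
\label{cor1}
Let $n\geq1$, let $t,u$ be indeterminates, and let each $t_r$ be an indeterminate or a complex number. The identity \eref{conj} holds if and only if at most two of $t_0,t_1,t_2,t_3$ are non-zero.
\end{cor}

\begin{proof}
If two of the $t_r$ vanish then $\phi_{\lambda}=P_{\lambda}$, and \eref{conj} is \eref{hl-main}. Conversely, the $\tilde K_{\lambda}(y^{\pm})$ with $\ell(\lambda)\leq n$ are linearly independent, as their top components are the $P_{\lambda}(y)$. So \eref{conj} and \eref{hl-main} together force $\phi_{\emptyset}=J_n(x;ut^{n-2};\bt)=1$. By \eref{J0} and \eref{Jex} this gives $e_4=e_3=0$, which means that two of the $t_r$ vanish.
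\end{proof}

The failure can be seen by hand at $n=1$, $u=t$. The coefficient of $x_1$ in \eref{conj} would give $K_{(1)}=y+\b{y}-e_1$, whereas the first monic Askey--Wilson polynomial is $y+\b{y}-(e_1-e_3)/(1-e_4)$.

With two boundary parameters, the companion identity \eref{main2} also reduces to a sum over undeformed Hall--Littlewood polynomials.

\begin{thm}
\label{thm3}
At $q=0$, for any alphabet $Y$,
\begin{align}
\label{hl-comp}
\sum_{\lambda}\prod_{i=1}^{m_0(\lambda)}(1-ut_0t_1t^{i-2})\,b_{\lambda}\,P_{\lambda}(x)\,\tilde K_{\lambda}(Y;ut^{n-1};t_0,t_1,0,0)=Z'_n(x;Y;u).
\end{align}
In particular, the polynomials appearing in \eref{wz-id} satisfy
\begin{align}
\label{unrefined}
\sum_{\lambda}b_{\lambda}(t)P_{\lambda}(x;t)K_{\lambda}(y;t)
=\frac{\prod_{i,j=1}^{n}(1-tx_iy_j^{\pm})}{\Delta(x)V(y)\prod_{i<j}(1-tx_ix_j)}
\det\left[\frac{1-tx_i(y_j+\b{y}_j)+tx_i^2}{(1-x_iy_j^{\pm})(1-tx_iy_j^{\pm})}\right]_{1\leq i,j\leq n}.
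\end{align}
\end{thm}

\begin{proof}
Let $t_2=t_3=0$. By Lemma \ref{lem-kernel}, $Z'_n(x;y^{\pm};t)$ equals \eref{ysum}, which at $q=0$ is
\[
\sum_{\sigma}C_{\gamma}(y^{\sigma};t)\prod_{i,j=1}^{n}\frac{1-tx_iy_j^{-\sigma_j}}{1-x_iy_j^{-\sigma_j}}
=\sum_{\lambda}b_{\lambda}P_{\lambda}(x)\sum_{\sigma}C_{\gamma}(y^{\sigma};t)P_{\lambda}(y^{-\sigma}).
\]
By \eref{c-split}, and \eref{K-full} with $J_{n-\ell}=1$, the inner sum is a multiple of $K_{\lambda}(y;\bt)$. So the coefficient of $K_{\lambda}$ is a multiple of $P_{\lambda}(x)$, and by \eref{lowest} it is $w_{\lambda}(t_0t_1)P_{\lambda}(x)$. This proves the identity for $u=t$, $Y=y^{\pm}$, and its case $t_0=t_1=0$ is \eref{unrefined}. We pass to general $u$ and $Y$ as in the proof of Theorem \ref{thm2}, the cancelled factor now being $\prod_{j=0}^{N-n-1}(1-t_0t_1t^j)$.
\end{proof}

\section{Refined Cauchy identities and Macdonald polynomials}
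\label{sec:mac}

\subsection{Koornwinder's difference operator}

In this section $u=t$, and we write $F_{\lambda}(x)=[K_{\lambda}(y;\bt)]\,Z_n(x;y^{\pm};t)$. By Theorem \ref{thm1}, $F_{\lambda}=w_{\lambda}(t)\Phi_{\lambda}$ for generic parameters.

Let $\mathcal{T}_i$ multiply the $i$-th variable by $q$. Koornwinder \cite{koo} showed that $K_{\mu}(z;\bs)$ is an eigenfunction of
\[
\sum_{i=1}^{n}\Big(A_i(z)(\mathcal{T}_i-1)+A_i(\b{z})(\mathcal{T}_i^{-1}-1)\Big),
\qquad
A_i(z)=\frac{\prod_{r}(1-s_rz_i)}{(1-z_i^2)(1-qz_i^2)}\prod_{j\neq i}\frac{(1-tz_iz_j^{\pm})}{(1-z_iz_j^{\pm})},
\]
with eigenvalue $\sum_i\big(q^{-1}s_0s_1s_2s_3t^{2n-i-1}(q^{\mu_i}-1)+t^{i-1}(q^{-\mu_i}-1)\big)$. By \eref{virtual} and rationality in $Q$, the series $\hat K_{\lambda}(z;Q;\bs)$ satisfies the same equation, with $\mathcal{T}_i$ replaced by $Q^{-1}\mathcal{T}_i$ and $q^{\mu_i}$ by $Qq^{-\lambda_{n+1-i}}$. Substituting the parameters of $\Phi_{\lambda}$ and multiplying by $e_4$, we find that each $F_{\lambda}$ is an eigenfunction of
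\[
\mathcal{H}=\sum_{i=1}^{n}\Big(B_i^{+}(qt^n\mathcal{T}_i-1)+B_i^{-}(q^{-1}t^{-n}\mathcal{T}_i^{-1}-1)\Big),
\]
where
\begin{align*}
B_i^{+}&=\frac{\prod_{r}(t_r-qtx_i)}{(1-tx_i^2)(1-qtx_i^2)}\prod_{j\neq i}\frac{(1-t^2x_ix_j)(tx_i-x_j)}{(1-tx_ix_j)(x_i-x_j)},
\\
B_i^{-}&=\frac{t^{n+1}\prod_{r}(q-t_rx_i)}{(1-tx_i^2)(q-tx_i^2)}\prod_{j\neq i}\frac{(1-x_ix_j)(x_i-tx_j)}{(1-tx_ix_j)(x_i-x_j)}.
\end{align*}
Both $\mathcal{H}$ and its eigenvalues are polynomial in $\bt$. By continuity, the eigenvalue equation holds for all $0<q,t<1$ and $-1<t_r<1$.

\subsection{Classification of the expansions}

Our last theorem shows that Macdonald polynomials do not suffice in Theorems \ref{thm1} and \ref{thm2}, even if the coefficients and the prefactor may be chosen freely.

\begin{thm}
\label{thm4}
Let $n\geq2$, $0\leq q<1$, $0<t<1$ and $-1<t_r<1$. There exist constants $a_{\lambda}$ and a non-zero formal power series $f(x)$ such that
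\begin{align}
\label{literal}
\sum_{\lambda}a_{\lambda}P_{\lambda}(x;q,t)K_{\lambda}(y;\bt)=f(x)\,Z_n(x;y^{\pm};t)
\end{align}
if and only if one of the following holds:
\begin{enumerate}[{\bf 1.}]
\item $q=0$, and at most two of the $t_r$ are non-zero.
\item $q=t$, and $\bt$ is a permutation of $(t,-t,t^{a},-t^{b})$ with $a,b\in\{\frac12,\frac32\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Equation \eref{literal} says that $fF_{\lambda}=a_{\lambda}P_{\lambda}$ for all $\lambda$. Since $F_{\lambda}\neq0$ by \eref{lowest}, no $a_{\lambda}$ can vanish.

Suppose that $q=0$. By \eref{square}, the condition is that $\phi_{\lambda}(x;t^n;\bt)/P_{\lambda}(x)$ be independent of $\lambda$. This ratio is $1$ for $\lambda=1^n$, and $J_n(x;t^{n-1};\bt)$ for $\lambda=\emptyset$. As in Corollary \ref{cor1}, the condition is equivalent to {\bf 1}.

Now suppose that $q>0$ and that \eref{literal} holds. Then $f\mathcal{H}f^{-1}$ is diagonal in the basis $P_{\lambda}$, so on symmetric polynomials it commutes with all dilations $x\mapsto\epsilon x$. It is a combination of $1$ and the $\mathcal{T}_i^{\pm1}$, with coefficients in the fraction field of the power series ring. These $2n+1$ maps are distinct homomorphisms on the ring of symmetric polynomials, hence linearly independent by Dedekind's lemma. So each coefficient is invariant under dilations. In particular this applies to $G^{\pm}=B_1^{\pm}f/\mathcal{T}_1^{\pm1}f$, and therefore to
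\[
G^{+}\cdot\mathcal{T}_1G^{-}=B_1^{+}\cdot\mathcal{T}_1B_1^{-}.
\]
Up to a non-zero homogeneous factor, this rational function is
\[
\frac{\prod_{r}(t_r-qtx_1)(1-t_rx_1)}{(1-tx_1^2)(1-qtx_1^2)^2(1-q^2tx_1^2)}
\prod_{j>1}\frac{(1-t^2x_1x_j)(1-qx_1x_j)}{(1-tx_1x_j)(1-qtx_1x_j)},
\]
and all of its inhomogeneous irreducible factors must cancel. Those containing $x_1x_2$ give $\{t^2,q\}=\{t,qt\}$, so $q=t$. Those containing $x_1$ alone then show that no $t_r$ is zero, and that the eight numbers $t_r,t^2/t_r$ are $\pm t^{1/2},\pm t,\pm t,\pm t^{3/2}$ in some order. This is condition {\bf 2}.

Conversely, assume {\bf 2}, and first take $n=1$. Let $f_1(x)$ be the product of $1-t_rx$ over those $r$ with $|t_r|=t^{1/2}$. It is one of $1$, $1\pm t^{1/2}x$, $1-tx^2$; call its degree $d$. Then
\[
B_1^{+}=t^{5-d}\frac{f_1(tx)}{f_1(x)},\qquad
B_1^{-}=t^{5}\frac{f_1(x/t)}{f_1(x)},\qquad
B_1^{+}+B_1^{-}=t^{5-d}+t^5.
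\]
Hence $f_1\mathcal{H}f_1^{-1}$ is $t^{7-d}\mathcal{T}_1+t^3\mathcal{T}_1^{-1}$ plus a constant. Its eigenvalues on the monomials $x^k$, $k\geq0$, are distinct. So $f_1F_{(k)}$ is a monomial, which by \eref{lowest} is $(1-t^{k+1})x^k$. In other words,
\[
\sum_{k\geq0}(1-t^{k+1})\,x^kK_{(k)}(y;\bt)=\frac{(1-t)f_1(x)}{(1-xy^{\pm})(1-txy^{\pm})}.
\]
For general $n$, the weight \eref{weight} at $q=t$ is $V(y)^2$ times a product of one-variable weights. Thus $K_{\lambda}(y;\bt)=\det[K_{(\lambda_j+n-j)}(y_i;\bt)]/V(y)$. The Cauchy--Binet identity, used as in the proof of Theorem 3 of \cite{bw}, now gives \eref{literal} with
\[
a_{\lambda}=\prod_{i=1}^{n}(1-t^{\lambda_i+n-i+1}),\qquad f(x)=\prod_{i=1}^{n}f_1(x_i)\prod_{i<j}(1-tx_ix_j).\qedhere
\]
\end{proof}

The case $a=b=\frac12$ is the symplectic identity of \cite{bw}.

\section{Discussion}

With Theorem \ref{thm1}, each of the three refined identities of \cite{bw} has a version with general $q$ and $u$. We close with some comments and open questions.

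{\bf 1.} Betea and Wheeler asked for a proof of \eref{wz-id} by difference operators, and for its relation with the Cauchy identity for $\tilde K_{\lambda}$. The operator behind the $q$-analogue \eref{main1} is $D_-$. Unlike Macdonald's operator in \eref{mac-op}, it changes the parameters of the functions on which it acts. The two identities in their question are the cases $u=t$, $\bt=0$ and $u=0$ of \eref{hl-main}.

{\bf 2.} Our proofs are algebraic, and we have no interpretation of the left hand side of \eref{hl-main} by plane partitions or lattice paths. It would be interesting to produce the factor $J_m$ from a boundary of the $t$-boson model of \cite{wz}. The case $t_3=0$, in which $J_m$ factorizes, is a natural place to start.

{\bf 3.} The paper \cite{wz} contains two further identities, involving $BC_n$-symmetric polynomials only, whose right hand sides are not known to be determinants or Pfaffians. We do not know whether they extend to general $q$.

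\end{document}
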